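\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Widths for Elliptic Systems]{Kolmogorov's Width Problem for Elliptic Systems on Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the exact asymptotics of the Kolmogorov widths and the $\eps$-entropy of the bounded solutions of any elliptic system with constant coefficients, restricted from a convex domain $\Omega$ to a convex body $K\subset\Omega$. The system may be overdetermined, and may have lower order terms and multiple or singular characteristics. The constant is a Monge--Amp\`ere mass on the complex characteristic cone. For example, in $\R^3$ the numbers of parameters needed to approximate solutions of the Helmholtz, Maxwell and Lam\'e equations to within $e^{-t}$ are asymptotic to $ct^2$, $2ct^2$ and $3ct^2$, with one constant $c=c(K,\Omega)$.
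\end{abstract}

\maketitle

How many parameters does it take to describe, on a compact set and to a given accuracy, all the solutions of an elliptic system which are bounded by $1$ on a larger domain? This article gives the leading term of the answer when the coefficients are constant and both sets are convex.

The following notation is used throughout.
\begin{itemize}
\item $P$ is a $q\times p$ matrix over $\C[\zeta]=\C[\zeta_1,\dots,\zeta_d]$. A \emph{solution} is a $\C^p$-valued function $u$ on an open subset of $\R^d$ with $P(\partial)u=0$. We put $M=\C[\zeta]^p/P^{\mathsf T}\C[\zeta]^q$.
\item $Z=\{\zeta\in\C^d:\ker P(\zeta)\neq0\}$ is the support of $M$, and $n=\dim Z$. We assume $n\geq1$, since otherwise the solutions form a finite dimensional space.
\item $V$ is the characteristic cone, the common zero set of the top degree parts of the polynomials vanishing on $Z$. It has dimension $n$ and contains every limit point of $Z/t$ as $t\to\infty$. We write $V'$ for the set of points near which $V$ is an $n$-dimensional manifold.
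\item $\mu(y)$, for $y\in V'$, is the number of sheets of $Z/t$ which converge to $V$ near $y$. Here each $n$-dimensional component of $Z$ is counted as many times as the length of $M$ at its generic point.
\item $\Omega\subset\R^d$ is bounded, open and convex, and $K\subset\Omega$ is compact and convex with nonempty interior $K^\circ$. For bounded $E\subset\R^d$ we put $H_E(\zeta)=\sup_{x\in E}x\cdot\re\zeta$.
\end{itemize}
We always assume that the system is \emph{elliptic}, meaning that $V\cap i\R^d=\{0\}$. If $P$ is square, then $V$ is the zero set of the top degree part of $\det P$, and $\mu$ is the order to which that part vanishes.

Let $\mathcal A\subset C(K)^p$ consist of the restrictions of the solutions on $\Omega$ with $|u|\leq1$. Its Kolmogorov width $d_j$ is the infimum, over subspaces $E$ of dimension less than $j$, of $\sup_{u\in\mathcal A}\operatorname{dist}(u,E)$. Its entropy $\mathsf E(\eps)$ is the logarithm of the least number of $\eps$-balls which cover it. The main result is easiest to state in these terms.

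\begin{corollary}\label{cor:main}
For every elliptic system with constant coefficients and every convex pair $K\subset\Omega$ as above,
\[
\lim_{j\to\infty}\frac{-\log d_j}{j^{1/n}}=\left(\frac{n!}{\Cp(K,\Omega)}\right)^{1/n},\qquad
\lim_{\eps\to0}\frac{\mathsf E(\eps)}{\log^{n+1}(1/\eps)}=\frac{2\Cp(K,\Omega)}{(n+1)!}.
\]
The constant $\Cp(K,\Omega)\in(0,\infty)$ is defined in \eqref{eq:cap}. It depends on the system only through $V$ and $\mu$. Some values are given in Table~\ref{tab:balls}.
\end{corollary}

\begin{table}[h]
\caption{For concentric balls of radii $r<R$, each of these systems has $\Cp=D/\log^n(R/r)$; see Remark~\ref{rem:balls}. In all rows but the first, $V=\{\zeta\cdot\zeta=0\}$ and $\mu=D/2$. For those rows and any fixed convex pair, $\Cp$ is therefore proportional to $D$.}\label{tab:balls}
\begin{tabular}{|l|cc|}
\hline
system & $n$ & $D$\\
\hline
Cauchy--Riemann in $\C^m$ & $m$ & $1$\\
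Laplace or Helmholtz in $\R^d$ & $d-1$ & $2$\\
$m$-th power of the Laplacian plus lower order terms & $d-1$ & $2m$\\
Lam\'e or Stokes in $\R^d$ & $d-1$ & $2d$\\
time-harmonic Maxwell in $\R^3$ & $2$ & $4$\\
\hline
\end{tabular}
\end{table}

For holomorphic functions, the existence and value of these limits is a problem of Kolmogorov from the 1950s. The order of growth is in \cite{KT}. The one variable case was solved through work of Erokhin, Babenko, Levin--Tikhomirov and Widom \cite{Widom}. In several variables Zakharyuta (see \cite{Zak}) reduced the problem to a conjecture in pluripotential theory, which Nivoche \cite{Niv} proved. A second solution is due to Bandtlow and Nivoche \cite{BN}, and Finski \cite{Fin} has recently returned to the problem in greater generality. The constant there is the Bedford--Taylor capacity of $K$ in $\Omega$.

Those arguments work with plurisubharmonic functions on $\Omega$ itself, and have no evident counterpart for other equations. For the Laplacian, Bruneau and Raikov \cite{BR} obtain the leading term for concentric balls, and leave more general domains for future work; see also \cite{Roz} for radial problems. We know of no published result giving the existence of the limits for a general elliptic operator in three or more variables, even on concentric balls.

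To define the constant, write $dd^c=\frac{i}{\pi}\partial\bar\partial$ and abbreviate plurisubharmonic to psh. Let
\[
\psi=\sup\{v:\ v\text{ is psh on }V',\ v\leq\min(H_\Omega,H_K+1)\}.
\]
The obstacle is continuous, so $\psi$ is psh, and $\psi\geq H_K$. Put $\mathcal C=\{y\in V':\psi(y)=H_\Omega(y)\}$, which is bounded by ellipticity, and
\begin{equation}\label{eq:cap}
\Cp(K,\Omega)=\int_{\mathcal C}\mu\,(dd^c\psi)^n .
\end{equation}

Let $\HH(U)$ be the Hilbert space of square integrable solutions on $U$. Let $s_1\geq s_2\geq\cdots$ be the singular values of the restriction $\HH(\Omega)\to L^2(K)^p$, and put
\[
N(t)=N(t;K,\Omega)=\#\{j:s_j>e^{-t}\}.
\]
What we actually prove is a Weyl law for this function. A common translation of $K$ and $\Omega$ changes neither $N$ nor $\Cp$, so from now on $0\in K^\circ$.

\begin{theorem}\label{thm:main}
We have $0<\Cp(K,\Omega)<\infty$, and
\[
\lim_{t\to\infty}\frac{N(t;K,\Omega)}{t^n}=\frac{\Cp(K,\Omega)}{n!}.
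\]
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. For $\lambda<1$ we have $N(t;K,\Omega)\geq N(t;\lambda K,\lambda^{-1}\Omega)$, so the lower bound follows from Proposition~\ref{prop:lower} on letting $\lambda\to1$. Finiteness is (P4) in Appendix~\ref{sec:background}, and positivity is Remark~\ref{rem:positive}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}, $-\log s_j\sim(n!\,j/\Cp)^{1/n}$. Comparing volumes as in \cite{Mit}, the $e^{-t}$-entropy of the complex ellipsoid with semiaxes $s_j$ is
\[
2\sum_j\log^+(e^ts_j)+O(N(t+1))=2\int_0^tN(x)\,dx+O(t^n)\sim\frac{2\Cp}{(n+1)!}\,t^{n+1}.
\]
It remains to change norms. Take $\lambda<1$ close to $1$. By interior estimates, restriction of bounded solutions from $\Omega$ to $C(K)^p$ factors through $\HH(\Omega)\to\HH(\lambda^{-1}K^\circ)$. In turn, $\HH(\lambda^{-1}\Omega)\to L^2(K)^p$ factors through that restriction. So the widths and the entropy of $\mathcal A$ lie asymptotically between those belonging to the pairs $(K,\lambda^{-1}\Omega)$ and $(\lambda^{-1}K,\Omega)$. The capacities of these pairs enclose $\Cp(K,\Omega)$. Their ratio tends to $1$ as $\lambda\to1$, by Proposition~\ref{prop:lower} applied to $(\lambda^{-1}K,\Omega)$.
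\end{proof}

\begin{remark}\label{rem:balls}
Suppose that $V\subset\{\zeta\cdot\zeta=0\}$, and that $K$ and $\Omega$ are concentric balls of radii $r<R$. On $V$ we have $a:=|\re\zeta|=|\zeta|/\sqrt2$. Restricting to complex lines through $0$ shows that $\psi$ is the largest convex function of $\log a$ below $\min(Ra,ra+1)$. It leaves $Ra$ along a common tangent of slope $1/\log(R/r)$. Hence $\Cp=D/\log^n(R/r)$, where $D$ is the degree of $V$ counted with the multiplicity $\mu$.
\end{remark}

The proof passes to Fourier--Laplace transforms by the fundamental principle of Ehrenpreis and Palamodov, and then counts holomorphic functions on $Z/t$ whose growth is restricted by two weights at once. That such counts are governed by an envelope and its contact set is known for powers of a line bundle on a compact manifold, from work of Berman \cite{Ber} and Berman--Boucksom \cite{BB}. Their theorems do not apply directly here, because $Z/t$ is noncompact, moves with $t$, and may degenerate to a singular cone with multiple sheets. We count on small balls instead. The two local tools are classical: bounding a dimension by jets and a Schwarz lemma goes back to Siegel \cite{Sie}, and correcting local peak functions by H\"ormander's theorem is used, for example, by Tian \cite{Tian}.

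The article is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:infinity} describes the system near a generic point of $V$.
\item Section~\ref{sec:balls} contains the estimates on small balls.
\item Sections~\ref{sec:upper} and \ref{sec:lower} prove the upper and the lower bound for $N(t)$.
\item Appendix~\ref{sec:background} states the known results that we use.
\end{itemize}

Several questions remain. Convexity is essential to our use of the fundamental principle, and we do not prove that the limits exist for nonconvex pairs. We obtain no error term. It would also be natural to let a wavenumber grow in proportion to $t$, so that $V$ is replaced by a variety which is not a cone, and to treat hypoelliptic systems such as the heat equation.

\subsection*{AI Use Declaration}
This article, including its proofs, was produced by an AI system. The proofs have not been checked by a proof assistant.

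\section{The system near infinity}\label{sec:infinity}

For a $\C^p$-valued distribution $\nu$ with compact support in an open set $U$, put
\[
\|\nu\|_U=\sup\{|\nu(u)|:u\in\HH(U),\ \|u\|_{L^2(U)}\leq1\},\qquad \hat\nu_k(\zeta)=\nu_k(e^{x\cdot\zeta}).
\]
We write $\eta=\zeta/t$ for the rescaled variable. The letter $C$ denotes constants independent of $t$. Ellipticity gives
\begin{equation}\label{eq:elliptic}
|\zeta|\leq C(1+|\re\zeta|)\ \text{ on }Z,\qquad |\eta|\leq C|\re\eta|\ \text{ on }V,
\end{equation}
since otherwise $V$ would contain a nonzero imaginary vector.

Choose generic complex linear coordinates $(w,\tau)\in\C^n\times\C^{d-n}$ on $\C^d$. From now on $|\cdot|$ is the Euclidean norm in these coordinates, while $\re\zeta$ and $x\cdot\zeta$ keep their meaning. Since $V\cap\{w=0\}=\{0\}$, we have $|\tau|\leq C(1+|w|)$ on $Z\cup V$, and $M$ is finitely generated over $\C[w]$. So there are a nonzero $\delta\in\C[w]$ and $b_1,\dots,b_\ell\in\C[\zeta]^p$ whose classes form a basis of $M[1/\delta]$ over $\C[w][1/\delta]$. In this basis, let $T_i(w)$ be the matrix of multiplication by $\tau_i$, and let $e_k(w)$ be the class of the $k$-th unit vector of $\C[\zeta]^p$. The $T_i$ commute, and
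\begin{equation}\label{eq:relations}
\sum_kP_{jk}(w,T(w))\,e_k(w)=0\qquad(1\leq j\leq q).
\end{equation}
Let $\mathfrak m_w$ be the maximal ideal of $\C[w]$ at $w$. If $\delta(w)\neq0$, the joint generalized eigenspaces of the $T_i(w)$ are the localizations of $M/\mathfrak m_wM$ at the points of $Z$ above $w$.

Fix a nonconstant homogeneous polynomial $\Delta(w)$ such that, over $\{\Delta\neq0\}$:
\begin{itemize}
\item $V$ is an unramified covering, with local sheets $\tau=\tau^{(1)}(w),\dots,\tau^{(m)}(w)$;
\item each coordinate $\tau_i$ takes different values on different sheets;
\item the top degree part of $\delta$ does not vanish.
\end{itemize}
Put $V^*=V\cap\{\Delta\neq0\}$, a Stein manifold. By (P1) and (P3), replacing $V'$ by $V^*$ changes neither $\psi$ nor $\Cp$, and we make this replacement.

Let $y=(w,\tau(y))$ range over a compact subset of $V^*$. As $t\to\infty$, every point of $Z/t$ above $w$ lies within $o(1)$ of one of the sheets. We call those near $y$ the \emph{cluster} of $y$. For large $t$, the matrices $T_i(tw)$ and the vectors $e_k(tw)$ are holomorphic in $w$ and of size at most $t^C$. Let $\Pi_y$ be the spectral projector of $T(tw)/t$ belonging to the cluster of $y$. Its rank is locally constant, and for generic $w$ it counts the sheets of $Z/t$ near $y$ with their multiplicities. So its rank is $\mu(y)$.

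Fix a small $\rho>0$. For $G$ holomorphic and $\C^p$-valued near the polydisc $\{w\}\times\{|\tau_i-\tau_i(y)|\leq\rho\}$, put
\[
\Lambda_yG=\sum_k\frac1{(2\pi i)^{d-n}}\int_{|\tau_j-\tau_j(y)|=\rho}G_k(w,\tau)\prod_j\Bigl(\tau_j-\frac{T_j(tw)}t\Bigr)^{-1}e_k(tw)\,d\tau\ \in\C^\ell .
\]

\begin{lemma}\label{lem:Lambda}
For large $t$, uniformly for $y$ in the compact set, the following hold.
\begin{enumerate}
\item $|\Lambda_yG|$ is at most $t^C$ times the maximum of $|G|$ on the polydisc. The matrix $\Pi_y$ is holomorphic in $y$, and $|\Pi_y|\leq t^C$.
\item If $G(\eta)=\sum_lc_l\,b_l(t\eta)$ on the polydisc, with $c\in\C^\ell$, then $\Lambda_yG=\Pi_yc$.
\item If $G(\eta)=\hat\nu(t\eta)$, with $\nu$ compactly supported in $\Omega$, then
\[
|\Lambda_yG|\leq e^{t(H_\Omega(y)+C_1\rho)}\|\nu\|_\Omega,
\]
where $C_1$ does not depend on $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The contours stay at distance at least $\rho/2$ from the eigenvalues, so Cramer's rule bounds the resolvents by $t^C$. The integral of their product is $\Pi_y$. This gives (1). Part (2) holds because $\sum_kb_{lk}(w,T(w))e_k(w)$ is the $l$-th unit vector.

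In (3), each coordinate of $\Lambda_yG$ equals $\nu(u)$, where $u_k(x)$ is the same coordinate of the $k$-th integral with $G_k$ replaced by $e^{tx\cdot\eta}$. By \eqref{eq:relations}, $u$ is a solution. By (1), it is bounded on $\Omega$ by $e^{t(H_\Omega(y)+C\rho)}t^C$.
\end{proof}

\section{Estimates on small balls}\label{sec:balls}

Let $\varphi$ be smooth and strictly psh on $V^*$, and let $0<\eps<1/4$. An \emph{$\eps$-ball} is a set $B=\{|z|<r\}$, where $z$ is a holomorphic chart defined near $\bar B$ on a single sheet, such that
\begin{enumerate}
\item[(B1)] $\frac12|z|^2-\varphi$ is psh on $B$;
\item[(B2)] $|\varphi-\re Q-\frac12|z|^2|\leq\eps^3r^2$ on $\bar B$, for some $Q$ holomorphic near $\bar B$;
\item[(B3)] $(1-\eps)r^{2n}\leq\int_B(dd^c\varphi)^n\leq r^{2n}$.
\end{enumerate}
For comparison, $\int_B(dd^c\frac12|z|^2)^n=r^{2n}$. For $\eps$-balls $B_i$ we write $r_i$ for the radius and $\mu_i$ for the value of $\mu$.

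\begin{lemma}\label{lem:vitali}
\leavevmode
\begin{enumerate}
\item Every open $O\Subset V^*$ contains finitely many $\eps$-balls with disjoint closures in $O$ and with $\sum\mu_ir_i^{2n}\geq\int_O\mu(dd^c\varphi)^n-\eps$.
\item Every compact $X\subset V^*$ is covered by finitely many $\eps$-balls, inside any given neighbourhood of $X$, with $(1-\eps)\sum\mu_ir_i^{2n}\leq\int_X\mu(dd^c\varphi)^n+\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a given point choose a chart in which $dd^c\varphi=(1-\eps')dd^c\frac12|z|^2$ at that point, with $\eps'>0$ very small. By continuity and Taylor's formula, every small enough ball of this chart with a nearby centre is an $\eps$-ball. Split $O$ or $X$ among finitely many such charts and apply Vitali's covering theorem in each. In (2), cover the remaining null set by balls of small total volume, and then use compactness.
\end{proof}

The next two lemmas say that, for the weight $e^{-t\varphi}$, a ball of radius $r$ accounts for the Taylor coefficients of order up to $tr^2$ and no more. The first is a form of Jensen's inequality.

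\begin{lemma}\label{lem:jensen}
Let $v$ be psh on an $\eps$-ball $B$, with $v\not\equiv-\infty$ and $v\leq r^2\log|z|+O(1)$ as $z\to0$. Then $v-\varphi$ does not attain its supremum on $B$.
\end{lemma}
\begin{proof}
Suppose that it attains its supremum $S$ at $z_0$, so that $0<|z_0|<r$. By (B1), the function
\[
f(x)=\max_{|z|=e^x}\bigl(v-\varphi+\tfrac12|z|^2\bigr)
\]
is convex. It is at most $S+\frac12e^{2x}$, with equality at $x=\log|z_0|$. So its right derivative there is at most $|z_0|^2<r^2$. But $f(x)\leq r^2x+O(1)$ as $x\to-\infty$, which forces every slope of $f$ to be at least $r^2$.
\end{proof}

\begin{lemma}\label{lem:shell}
Let $B$ be an $\eps$-ball, and let $f=e^{tQ}h$, where $h$ is a polynomial in $z$ of degree at most $t(1-2\eps)^2r^2$. Then, with $c=(\frac12\eps^2-2\eps^3)r^2>0$,
\[
|f|e^{-t\varphi}\leq e^{-ct}\max_{\bar B}|f|e^{-t\varphi}\qquad\text{for }(1-\eps)r\leq|z|\leq r.
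\]
\end{lemma}
\begin{proof}
Put $a=(1-2\eps)r$. For $|z|\geq a$ we have $|h(z)|\leq(|z|/a)^{ta^2}\max_{|z'|=a}|h(z')|$. Also
\[
a^2\log(|z|/a)-\tfrac12(|z|^2-a^2)\leq-\tfrac12(|z|-a)^2 .
\]
Now apply (B2) at $z$ and on the sphere of radius $a$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We use the varieties $Z_\alpha\subset Z$ and the entire functions $\nu_\alpha$ provided by the fundamental principle; see Theorem~\ref{thm:EP} and Lemma~\ref{lem:EP}. For $y\in V^*$ put
\[
v_t(y)=\frac1t\log\max\{|\nu_\alpha(t\eta)|:\ \dim Z_\alpha=n,\ \eta\in Z_\alpha/t\text{ is in the cluster of }y\}.
\]
On any open set $O\Subset V^*$ this is defined for large $t$, and it is psh by (P5). We first show that little is lost by ignoring the points near $\Delta=0$.

\begin{lemma}\label{lem:norming}
Given $R,\eps>0$, there is a compact $Y\subset V^*\cap\{|\eta|\leq R+\eps\}$ with the following property for all large $t$. For every $\nu$, every $\alpha$ with $\dim Z_\alpha=n$ and every $\eta\in Z_\alpha/t$ with $|\eta|\leq R$, there is $y\in Y$ with $|y-\eta|\leq\eps$ and $v_t(y)\geq\frac1t\log|\nu_\alpha(t\eta)|$.
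\end{lemma}
\begin{proof}
Let $(w^0,\tau^0)\in V$ have norm at most $R$. Choose balls $U\ni w^0$ and $U'\ni\tau^0$, of radius less than $\eps/4$, such that $V$ misses $\bar U\times\partial U'$. For large $t$, so does $Z/t$. By (P5), the maximum of $\log|\nu_\alpha(t\,\cdot)|$ over the points of $(Z_\alpha/t)\cap(\{w\}\times U')$ is then psh in $w\in U$.

Choose a closed complex disc in $U$, centred at $w^0$, whose boundary circle misses $\{\Delta=0\}$. The same holds for its translates centred in a compact neighbourhood $U_0$ of $w^0$. Suppose that $\eta\in U_0\times U'$. By the maximum principle, $|\nu_\alpha(t\,\cdot)|$ is at least as large at some point of $(Z_\alpha/t)\cap(U\times U')$ above one of these circles as it is at $\eta$. For large $t$, that point is in the cluster of a point of $V\cap(U\times U')$ above the same circle. Such points of $V$ form a compact subset of $V^*$.

Finitely many sets $U_0^\circ\times U'$ cover $V\cap\{|\eta|\leq R\}$. For large $t$ they also cover $(Z/t)\cap\{|\eta|\leq R\}$.
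\end{proof}

\begin{proposition}\label{prop:upper}
We have $\limsup_{t\to\infty}n!\,N(t)/t^n\leq\Cp(K,\Omega)$.
\end{proposition}
\begin{proof}
The singular value decomposition gives a space $W\subset L^2(K)^p$ of dimension $N(t)$ on which $\|\nu\|_{L^2}\leq e^t\|\nu\|_\Omega$. If $\nu\in W$ and $\|\nu\|_\Omega=1$, then
\begin{equation}\label{eq:twoweights}
|\nu_\alpha(\zeta)|\leq C(1+|\zeta|)^C\exp\min\bigl(H_\Omega(\zeta),H_K(\zeta)+t\bigr)\qquad(\zeta\in Z_\alpha).
\end{equation}
We shall find linear conditions which no such $\nu$ satisfies.

\emph{Step 1: the balls.} Fix $s\in(0,1)$, then a small $\eps>0$, and put $L=(1-\eps)\bar\Omega$. By \eqref{eq:elliptic} and \eqref{eq:twoweights} there is $R$, independent of $s$ and of small $\eps$, such that $\psi\leq H_\Omega-1$ for $|\eta|\geq R$, and such that for large $t$
\begin{equation}\label{eq:far}
|\nu_\alpha(\zeta)|\leq e^{H_L(\zeta)-t}\qquad(\zeta\in Z_\alpha,\ |\zeta|\geq Rt).
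\end{equation}
Choose $C_0$, independent of $\eps$, so that $H_L(\eta)\geq H_\Omega(y)-(C_0-1)\eps$ whenever $|\eta|\leq R$ and $|y-\eta|\leq\eps$. Put $\eps'=(C_0+3)\eps$, and assume $\eps'<s$.

Take $Y$ from Lemma~\ref{lem:norming}. Normalize $\Delta$ so that $|\Delta|\leq1$ for $|\eta|\leq R+1$, and choose $\kappa>0$ with $\kappa\log|\Delta|\geq-\eps$ on $Y$. The sets
\begin{align*}
X_1&=\{y\in V^*:|y|\leq R+1,\ \kappa\log|\Delta|\geq-2\eps'\},\\
X&=\{y\in X_1:s(\psi-H_\Omega)+\kappa\log|\Delta|\geq-\eps'\}
\end{align*}
are compact. Moreover $Y\subset X_1$, and $X$ lies in the interior of $X_1$.

Put $\psi_s=(1-s)\psi+sH_\Omega$. By (P2), Dini's theorem and (P3), there is a smooth strictly psh $\varphi\geq\psi_s$ on $V^*$ with
\[
\varphi\leq H_\Omega+\eps\ \text{ on }Y,\qquad\int_X\mu(dd^c\varphi)^n\leq\int_X\mu(dd^c\psi_s)^n+\eps .
\]
Cover $X$ by $\eps$-balls $B_i\subset X_1$ as in Lemma~\ref{lem:vitali}(2). Let $y_i$ be the centre of $B_i$, lying above $w_i$.

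\emph{Step 2: the conditions.} Let $k_0$ bound the degrees in $x$ of the polynomials $A_\alpha$ of Theorem~\ref{thm:EP}, and put $k_i=\lceil tr_i^2\rceil+k_0$. At each $\zeta$ such that $\zeta/t$ is in the cluster of $y_i$, require that
\[
\hat\nu\in\mathfrak m_{tw_i}^{k_i}\mathcal O_\zeta^p+P^{\mathsf T}\mathcal O_\zeta^q ,
\]
where $\mathcal O_\zeta$ is the ring of holomorphic germs. With $1$ in place of $k_i$, this would be $\mu_i$ linear conditions for the whole cluster. Filtering by powers of $\mathfrak m_{tw_i}$ shows that it is at most $\mu_i\binom{k_i+n-1}{n}$ conditions. By \eqref{eq:noether}, they make $\nu_\alpha=O(|w-tw_i|^{k_i-k_0})$ on $Z_\alpha$ near these points. Hence
\begin{equation}\label{eq:lelong}
v_t\leq r_i^2\log|z|+O(1)\quad\text{near the centre of }B_i .
\end{equation}

For each $\alpha$ with $\dim Z_\alpha<n$, require also that the Taylor polynomial of $\nu_\alpha$ at $0$ of degree $\lceil C_2t\rceil$ vanish on $Z_\alpha$. The Hilbert function of $Z_\alpha$ shows that this is $O(t^{n-1})$ conditions. Since $\|\nu\|_{L^2}\leq e^t$, we have $|\nu_\alpha|\leq e^{Ct}$ on the whole ball $|\zeta|\leq2Rt$. So if $C_2$ is large, these conditions give
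\begin{equation}\label{eq:small}
|\nu_\alpha(\zeta)|\leq e^{-t}\qquad(\zeta\in Z_\alpha,\ |\zeta|\leq Rt,\ \dim Z_\alpha<n).
\end{equation}

\emph{Step 3: the contradiction.} Suppose that, along a sequence $t\to\infty$, some $\nu\in W$ with $\|\nu\|_\Omega=1$ satisfies all the conditions. By Lemma~\ref{lem:EP}, there are $\alpha$ and $\zeta\in Z_\alpha$ with $|\nu_\alpha(\zeta)|\geq C^{-1}e^{H_L(\zeta)}$. By \eqref{eq:far} and \eqref{eq:small}, for large $t$ we must have $|\zeta|\leq Rt$ and $\dim Z_\alpha=n$. Lemma~\ref{lem:norming} then gives $\max_Y(v_t-H_\Omega)\geq-C_0\eps$. So the function
\[
h_t=v_t+\kappa\log|\Delta|-\varphi
\]
has $\max_Yh_t\geq-(C_0+2)\eps=-\eps'+\eps$.

By \eqref{eq:twoweights} and (P6), the upper regularization of $\limsup v_t$ is psh on $V^*$ and at most $\min(H_\Omega,H_K+1)$. It is therefore at most $\psi$. On the compact set $E=X_1\setminus\bigcup B_i$ we have
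\[
\psi+\kappa\log|\Delta|-\varphi\leq s(\psi-H_\Omega)+\kappa\log|\Delta|<-\eps' ,
\]
so (P6) gives $\limsup_t\max_Eh_t\leq-\eps'$. For large $t$, the maximum of $h_t$ on $X_1$ is thus attained in one of the $B_i$. In view of \eqref{eq:lelong}, this contradicts Lemma~\ref{lem:jensen}.

Consequently $N(t)$ is at most the number of conditions when $t$ is large, and
\[
\limsup_{t\to\infty}\frac{n!\,N(t)}{t^n}\leq\sum_i\mu_ir_i^{2n}\leq\frac1{1-\eps}\left(\int_{\{\psi\geq H_\Omega-\eps'/s\}}\mu(dd^c\psi_s)^n+2\eps\right).
\]
By (P4), the right side tends to $\int_{\mathcal C}\mu(dd^c\psi_s)^n$ as $\eps\to0$. This is a polynomial in $s$ with finite coefficients, and we let $s\to0$.
\end{proof}

\section{The lower bound}\label{sec:lower}

The function $\psi$ lives on $V$, whereas the functionals we construct must be controlled on $Z/t$, which in general is not contained in $V$. We therefore work with weights on all of $\C^d$. A function has \emph{logarithmic growth} if it is at most $C\log(2+|\eta|)$.

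\subsection{From a weight to a space of functionals}

\begin{proposition}\label{prop:construct}
Let $\Phi$ be smooth and strictly psh on $\C^d$, with logarithmic growth. Let $L\subset K^\circ$ be compact and convex with $0\in L^\circ$, let $O\Subset V^*$ be open, and let $\beta\geq0$. Suppose that $\Phi\leq H_L+1$ on $V$ and $\Phi\geq H_\Omega-\beta$ on $O$. Then
\[
\liminf_{t\to\infty}\frac{n!\,N(t)}{t^n}\geq\frac1{(1+\beta)^n}\int_O\mu(dd^c\Phi)^n .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: growth away from $V$.} Put $\varphi=\Phi|_{V^*}$ and
\[
\Xi(w,\tau)=|\Delta(w)|\prod_{j=1}^m|\tau-\tau^{(j)}(w)|,
\]
with $\Xi=0$ where $\Delta=0$. This function is continuous and vanishes on $V$, and $\log\Xi$ is psh. So for $a>0$ the function $\Psi=\Phi+\log(1+a\Xi)$ is continuous and psh, has logarithmic growth, and equals $\Phi$ on $V$.

Write points near $\bar O$ as $y+\sigma$, with $y\in V^*$ and $\sigma$ in the $\tau$-direction. There $\Xi\geq|\sigma|/C$ and $\Phi$ is Lipschitz. Taking $a$ large and then $\rho_0$ small, we get
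\begin{equation}\label{eq:normal}
\Psi(y+\sigma)\geq\varphi(y)+|\sigma|\qquad(y\in\bar O,\ |\sigma|\leq\rho_0),
\end{equation}
and $(y,\sigma)\mapsto y+\sigma$ is injective on this set.

Fix a small $\eps>0$. For large $t$ we also have
\begin{equation}\label{eq:nearZ}
\Psi\leq H_L+1+\eps\quad\text{within distance $1/t$ of }Z/t .
\end{equation}
For large $|\eta|$ this follows from \eqref{eq:elliptic} and logarithmic growth. For bounded $\eta$ it follows from continuity, since such points are within $o(1)$ of $V$.

\emph{Step 2: the functionals.} Take $\eps$-balls $B_i\subset O$ as in Lemma~\ref{lem:vitali}(1), with functions $Q_i$ as in (B2). The principal $\mu_i\times\mu_i$ minors of an idempotent of rank $\mu_i$ sum to $1$. So for each $i$ and $t$ we can choose $I_i\subset\{1,\dots,\ell\}$, of size $\mu_i$, such that the principal minor $J_i(y)$ of $\Pi_y$ on $I_i$ has modulus at least $2^{-\ell}$ at the centre of $B_i$. Since $|J_i|\leq t^C$ on $B_i$, the sub-mean value inequality gives
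\begin{equation}\label{eq:minor}
\bigl\|\log|J_i|\bigr\|_{L^1(B_i)}\leq C\log t .
\end{equation}

Let $\mathcal F$ be the space of families $f=(f_{il})_{l\in I_i}$, where $f_{il}$ is $e^{tQ_i}$ times a polynomial on $B_i$ of degree at most $t(1-2\eps)^2r_i^2$. Give it the norm $\|f\|=\max_{i,l}\max_{\bar B_i}|f_{il}|e^{-t\varphi}$. Then
\begin{equation}\label{eq:dimF}
\dim\mathcal F=\frac{t^n}{n!}(1-2\eps)^{2n}\sum_i\mu_ir_i^{2n}+O(t^{n-1}).
\end{equation}
Take $\chi_i\in C_c^\infty(B_i)$ equal to $1$ for $|z|\leq(1-\eps/2)r_i$, and $\chi\in C_c^\infty(\{|\sigma|<\rho_0\})$ equal to $1$ for $|\sigma|\leq\rho_0/2$. For $\eta=y+\sigma$ put
\[
F(\eta)=\sum_i\chi_i(y)\chi(\sigma)\sum_{l\in I_i}f_{il}(y)\,b_l(t\eta),
\]
and put $F=0$ elsewhere. By \eqref{eq:normal} and Lemma~\ref{lem:shell}, there is $c>0$ with
\[
|F|e^{-t\Psi}\leq t^C\|f\|,\qquad|\bar\partial F|e^{-t\Psi}\leq t^Ce^{-ct}\|f\| .
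\]
By Theorem~\ref{thm:hormander}, the solution $E$ of $\bar\partial E=\bar\partial F$ with least weighted norm satisfies
\begin{equation}\label{eq:correction}
\int|E|^2e^{-2t\Psi}(1+|\eta|^2)^{-2}\leq t^Ce^{-2ct}\|f\|^2 .
\end{equation}
Then $G=F-E$ is entire, and its norm in the same weighted space is at most $t^C\|f\|$. As $\Psi$ has logarithmic growth, $G$ is a polynomial. Let $\nu$ be the distribution supported at $0$ with $\hat\nu(t\eta)=G(\eta)$. It depends linearly on $f$.

\emph{Step 3: the norm on $K^\circ$.} Cauchy's estimates for $G$ on balls of radius $1/t$, together with \eqref{eq:nearZ} and \eqref{eq:noether}, give
\[
|\nu_\alpha(\zeta)|\leq t^C(1+|\zeta|)^Ce^{H_L(\zeta)+(1+\eps)t}\|f\|\qquad(\zeta\in Z_\alpha).
\]
By \eqref{eq:elliptic}, the power of $1+|\zeta|$ is absorbed on enlarging $L$ slightly within $K^\circ$. So for large $t$, Lemma~\ref{lem:EP} gives
\begin{equation}\label{eq:Knorm}
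\|\nu\|_{K^\circ}\leq e^{(1+2\eps)t}\|f\| .
\end{equation}

\emph{Step 4: the norm on $\Omega$.} Let $f\neq0$. By Lemma~\ref{lem:shell}, $\|f\|=|f_{il}(y_0)|e^{-t\varphi(y_0)}$ for some $i$, some $l\in I_i$ and some $y_0\in B_i$ with $|z|<(1-\eps)r_i$. Let $B'$ be the ball of radius $\rho$ about $y_0$ in the chart of $B_i$, and use the same $\rho$ in the definition of $\Lambda_y$. Here $\rho>0$ is small and independent of $t$ and $f$.

On a neighbourhood of the polydiscs attached to the points of $B'$, both cutoffs equal $1$. So $E$ is holomorphic there. If $\rho$ is small enough, \eqref{eq:correction}, the continuity of $\Psi$ and Lemma~\ref{lem:Lambda} give, for $y\in B'$,
\[
|\Lambda_yE|\leq t^Ce^{t(\varphi(y_0)-c/2)}\|f\|,\qquad|\Lambda_yG|\leq e^{t(H_\Omega(y_0)+\eps/2)}\|\nu\|_\Omega .
\]
By Lemma~\ref{lem:Lambda}(2) and Cramer's rule, $|J_i(y)f_{il}(y)|\leq t^C|\Lambda_yF|$. Now average $\log|f_{il}|$ over $B'$ and use \eqref{eq:minor}. This gives
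\[
\|f\|e^{t\varphi(y_0)}=|f_{il}(y_0)|\leq t^C\sup_{B'}|J_if_{il}|\leq t^C\sup_{y\in B'}\bigl(|\Lambda_yG|+|\Lambda_yE|\bigr).
\]
For large $t$ the term with $E$ is absorbed on the left. Since $\varphi(y_0)\geq H_\Omega(y_0)-\beta$, we obtain
\begin{equation}\label{eq:Omeganorm}
\|\nu\|_\Omega\geq e^{-(\beta+\eps)t}\|f\| .
\end{equation}

By \eqref{eq:Knorm} and \eqref{eq:Omeganorm}, the adjoint of the restriction $\HH(\Omega)\to\HH(K^\circ)$ is bounded below by $e^{-(1+\beta+3\eps)t}$ on a space of dimension $\dim\mathcal F$. By the min-max principle, $N((1+\beta+4\eps)t)\geq\dim\mathcal F$. Use \eqref{eq:dimF} and let $\eps\to0$.
\end{proof}

\begin{remark}\label{rem:positive}
Take $\Phi=\frac12+\kappa\log(1+|\eta|^2)$ with $\kappa$ small, $L=\frac12K$, $\beta=0$, and $O$ close to the origin. This shows that $\liminf N(t)/t^n>0$. By Proposition~\ref{prop:upper}, $\Cp(K,\Omega)>0$.
\end{remark}

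\subsection{From the envelope to a weight}

\begin{lemma}\label{lem:weight}
Let $0<\lambda_0<\lambda_1<1$ and $\eps>0$. There are a smooth strictly psh $\Phi$ on $\C^d$ with logarithmic growth, and an open $O\Subset V^*$ on which $H_\Omega<H_K+2$, such that
\[
\Phi\leq\lambda_1H_K+1\ \text{ on }V,\qquad\Phi\geq\lambda_0H_\Omega-2\eps\ \text{ on }O,
\]
and $\int_O\mu(dd^c\Phi)^n\geq\lambda_0^n\Cp(K,\Omega)-\eps$.
\end{lemma}
\begin{proof}
Put $\gamma=(\lambda_1-\lambda_0)/3$. Choose $R_0$ so that $H_\Omega>H_K+2$ on $V\cap\{|\eta|\geq R_0\}$, and let $b_0$ be the maximum of $H_K$ on $|\eta|\leq R_0$. Choose $R>R_0$ so that $\gamma H_K\geq b_0+3$ on $V\cap\{|\eta|\geq R\}$.

\emph{Step 1: logarithmic growth.} For $z\in\C$ let
\[
\theta(z)=\frac1k\sum_{j=1}^kS_j\log|1+z/S_j|,\qquad S_j=2^jS .
\]
The $j$-th summand is at most $\re z+|z|^2/(2S_j)$, and it is also at most $(S_j|z|)^{1/2}$. Use the first bound when $S_j\geq|z|$ and the second otherwise. Summing two geometric series gives $\theta(z)\leq(\re z)^++5|z|/k$, whatever $S>0$ is. As $S\to\infty$, $\theta(z)\to\re z$ locally uniformly.

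The function
\[
\Theta(\eta)=\max_{x\in(\lambda_0+\gamma)K}\theta(x\cdot\eta)-b_0
\]
is psh with logarithmic growth. Recall that $|\eta|\leq CH_K$ on $V$. Taking first $k$ and then $S$ large, we therefore have on $V$
\[
\Theta\leq(\lambda_0+2\gamma)H_K-b_0,\qquad\text{and}\qquad\Theta\geq(\lambda_0+\gamma)H_K-b_0-1\ \text{ for }|\eta|\leq2R .
\]
In particular $\Theta\leq0\leq\lambda_0\psi$ for $|\eta|\leq R_0$, and $\Theta>\lambda_0\psi$ for $R\leq|\eta|\leq2R$. Define $\tilde\psi$ on $V^*$ as $\max(\lambda_0\psi,\Theta)$ for $|\eta|<2R$, and as $\Theta$ for $|\eta|>R$. Then $\tilde\psi$ is psh with logarithmic growth, equals $\lambda_0\psi$ for $|\eta|\leq R_0$, and is at most $(\lambda_0+2\gamma)H_K+\lambda_0$.

\emph{Step 2: extension to $\C^d$.} For $\Delta(w)\neq0$ put
\begin{align*}
\Phi_0(w,\tau)={}&\kappa\log|\Delta(w)|+\kappa\log(1+|\eta|^2)\\
&+\max_j\Bigl(\tilde\psi(w,\tau^{(j)}(w))+\kappa\sum_{i\neq j}\log|\tau-\tau^{(i)}(w)|\Bigr),
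\end{align*}
and put $\Phi_0=-\infty$ where $\Delta=0$. This does not depend on the labelling of the sheets. It has logarithmic growth, and $\Phi_0-\kappa\log(1+|\eta|^2)$ is psh on $\C^d$ by (P1).

On the $j$-th sheet, every term of the maximum except the $j$-th is $-\infty$. So on $V^*$ we have $\Phi_0=\tilde\psi+\kappa g$, where $g$ is smooth and psh, has logarithmic growth, and does not depend on $\kappa$.

Choose a continuous $\chi:V^*\to[0,1]$, with compact support in $\{H_\Omega<H_K+2\}$, such that $\int_{\mathcal C}\chi\mu(dd^c\psi)^n>\Cp(K,\Omega)-\eps$. Take $\kappa>0$ so small that $\kappa|g|<\eps$ on the support of $\chi$, and $\kappa g\leq\gamma(H_K+1)$ on $V^*$. Then $\Phi_0<\lambda_1H_K+1$ on all of $V$.

\emph{Step 3: smoothing.} Convolution of $\Phi_0$ with radial mollifiers gives smooth strictly psh functions $\Phi_j$, which decrease to $\Phi_0$ and have uniformly logarithmic growth. For large $j$ we have $\Phi_j\leq\lambda_1H_K+1$ on $V$. Indeed, this holds outside a large ball by the growth condition, and inside it by Dini's theorem.

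Put $O_j=\{y\in V^*:\chi>0,\ \Phi_j>\lambda_0H_\Omega-2\eps\}$ and
\[
\Gamma=\frac{\chi}{\eps}\bigl(\max(\psi,H_\Omega-\eps)-(H_\Omega-\eps)\bigr).
\]
Then $0\leq\Gamma\leq1$, $\Gamma=\chi$ on $\mathcal C$, and $\Gamma=0$ outside $O_j$. Also $\Gamma$ is $\chi$ times a difference of locally bounded psh functions. So by (P3),
\begin{align*}
\int_{O_j}\mu(dd^c\Phi_j)^n\geq\int\Gamma\mu(dd^c\Phi_j)^n\ \longrightarrow\ &\int\Gamma\mu\bigl(dd^c(\lambda_0\psi+\kappa g)\bigr)^n\\
&\geq\lambda_0^n\int_{\mathcal C}\chi\mu(dd^c\psi)^n .
\end{align*}
Take $\Phi=\Phi_j$ and $O=O_j$ with $j$ large.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $b$ be the maximum of $H_\Omega$ on $V\cap\{H_\Omega\leq H_K+2\}$. For $0<\lambda<1$,
\[
\liminf_{t\to\infty}\frac{n!\,N(t;\lambda K,\lambda^{-1}\Omega)}{t^n}\geq\left(\frac{\lambda}{1+(\lambda^{-1}-\lambda)b}\right)^n\Cp(K,\Omega).
\]
The number $b$ stays bounded under small dilations of $K$.
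\end{proposition}
\begin{proof}
Take $\Phi$ and $O$ from Lemma~\ref{lem:weight}, with $\lambda_0<\lambda_1<\lambda$. Apply Proposition~\ref{prop:construct} to the pair $(\lambda K,\lambda^{-1}\Omega)$, with $L=\lambda_1K$ and $\beta=(\lambda^{-1}-\lambda_0)b+2\eps$. Then let $\eps\to0$ and $\lambda_0\to\lambda$. The last claim follows from \eqref{eq:elliptic}, because $H_\Omega-H_K$ is bounded below by a constant times $\operatorname{dist}(K,\partial\Omega)\,|\re\eta|$.
\end{proof}

\appendix
\section{Background results}\label{sec:background}

First, solutions are smooth and satisfy the usual interior estimates, so that restriction to $K$ is compact. To see this, choose polynomials $q_i$ in the annihilator of $M$, all of one degree, whose top degree parts define $V$. Then $\sum_i\overline{q_i(-\bar\zeta)}\,q_i(\zeta)$ is the symbol of a scalar elliptic operator which annihilates every component of every solution.

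We use the fundamental principle in the following form; see \cite[Chapter~VII]{Ehr}, \cite[Chapter~VI]{Pal} or \cite[Chapter~8]{Bj}.

\begin{theorem}[Ehrenpreis, Palamodov]\label{thm:EP}
There are finitely many irreducible varieties $Z_\alpha\subset Z$, not necessarily distinct, and $\C^p$-valued polynomials $A_\alpha(\zeta,x)$, such that $A_\alpha(\zeta,x)e^{x\cdot\zeta}$ is a solution for each $\zeta\in Z_\alpha$, and such that the following holds. If $u$ is a smooth solution on an open convex set $U$, and $L\subset U$ is compact and convex, then there are measures $m_\alpha$ on $Z_\alpha$ with
\[
u(x)=\sum_\alpha\int A_\alpha(\zeta,x)e^{x\cdot\zeta}\,dm_\alpha(\zeta)\qquad(x\in L),
\]
and with $\int(1+|\zeta|)^ke^{H_L}\,d|m_\alpha|<\infty$ for every $k$.
\end{theorem}

For compactly supported $\nu$, put $\nu_\alpha(\zeta)=\nu(A_\alpha(\zeta,x)e^{x\cdot\zeta})$. Then
\begin{equation}\label{eq:noether}
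\nu_\alpha=A_\alpha(\zeta,\partial_\zeta)\cdot\hat\nu,\qquad\text{and}\qquad A_\alpha(\zeta,\partial_\zeta)\cdot(P^{\mathsf T}F)=0\ \text{ on }Z_\alpha
\end{equation}
for every holomorphic germ $F$. The second identity holds for polynomial $F$ because $A_\alpha e^{x\cdot\zeta}$ is a solution. It then holds for germs, since at each point it involves only a finite jet of $F$.

\begin{lemma}\label{lem:EP}
Let $L\subset U$ be as above, with $0\in L^\circ$. There is $C$ such that, whenever $\nu$ belongs to $L^2(L)^p$ or is supported at $0$,
\[
\|\nu\|_U\leq C\max_\alpha\sup_{Z_\alpha}|\nu_\alpha|e^{-H_L}.
\]
\end{lemma}
\begin{proof}
For $u\in\HH(U)$, Theorem~\ref{thm:EP} gives $\nu(u)=\sum_\alpha\int\nu_\alpha\,dm_\alpha$. So the functionals $\nu$ with $|\nu_\alpha|\leq e^{H_L}$ on every $Z_\alpha$ are bounded at each $u$. Apply the uniform boundedness principle.
\end{proof}

\begin{theorem}[{H\"ormander \cite[Theorem~4.4.2]{Hor}}]\label{thm:hormander}
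Let $\phi$ be psh on $\C^d$, and let $g$ be a $\bar\partial$-closed $(0,1)$-form with $\int|g|^2e^{-\phi}<\infty$. Then $\bar\partial E=g$ has a solution with $\int|E|^2e^{-\phi}(1+|\eta|^2)^{-2}\leq\int|g|^2e^{-\phi}$.
\end{theorem}

Finally, we use the following facts from pluripotential theory. General references are \cite{Dem} and, for branched coverings, \cite{Chi}. We allow a psh function to be identically $-\infty$ on a component.
\begin{enumerate}
\item[(P1)] A function which is psh off a nowhere dense analytic subset of a complex manifold, and is locally bounded above near that subset, extends to a psh function by taking upper limits.
\item[(P2)] On a Stein manifold, every locally bounded psh function is the limit of a decreasing sequence of smooth strictly psh functions \cite[Theorem~5.5]{FN}.
\item[(P3)] If $u$ is psh and locally bounded, then $(dd^cu)^n$ is a locally finite positive measure with no mass on nowhere dense analytic sets. If psh functions $u_j$ decrease to $u$, and $v$ is psh and locally bounded, then $v(dd^cu_j)^n\to v(dd^cu)^n$ weakly \cite{BT}.
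\item[(P4)] If $u$ is psh on $V'$ and bounded on bounded sets, then $(dd^cu)^n$ has finite mass on bounded sets. This follows from (P1) and (P3) on a resolution of singularities of $V$.
\item[(P5)] Let $X$ be an analytic set of pure dimension $n$ with a proper finite projection to a domain $U\subset\C^n$, and let $h$ be holomorphic on $X$. Then the maximum of $\log|h|$ over the fibre is psh on $U$.
\item[(P6)] If the $v_j$ are psh and locally uniformly bounded above, then the upper regularization $v$ of $\limsup v_j$ is psh. Moreover $\limsup_j\max_E(v_j-h)\leq\max_E(v-h)$ for compact $E$ and continuous $h$ (Hartogs' lemma).
\end{enumerate}

\end{document}
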